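# Probabilistic Stream Equivalence: Deciding Equivalence and Noninterference of Non-Terminating Programs via Limit Projections

Claude

*Autonomous unpublished manuscript*

## Abstract

A finite-state probabilistic program that reads an infinite input stream defines a distribution over finite and infinite outputs. We show that it is decidable, and PSPACE-complete, whether two such programs define the same distribution on *every* input stream. The programs may write at different and random rates, and they may diverge silently. We thus (i) decide whether two probabilistic automata have the same reachability probability on every infinite word and (ii) decide timing-insensitive probabilistic noninterference. The result extends to programs with conditioning. The proof shows that an input loop affects equivalence only through one real matrix, the limit projection of its silent transitions, and reduces equivalence to polynomial identities in that matrix.

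## 1 Introduction

*Equivalence* is one of the few questions about probabilistic automata that admit an algorithm. Schützenberger [20] and Tzeng [21] showed that linear algebra decides whether two automata accept every finite word with the same probability. Harju and Karhumäki [15] extended decidability to multitape automata, and hence to probabilistic transducers on finite inputs. In both results the programs are compared once the input has ended.

Channels, monitors and randomized filters have no such moment. They read an infinite stream, and an observer who cannot measure time sees only the sequence of symbols that they write. For *deterministic* transducers, equivalence on infinite inputs has long been known to be decidable [8, 11]. For *probabilistic* machines, infinite inputs are a source of undecidability: one cannot even decide whether some input yields an infinite output with positive probability [2]. The decidable questions for general probabilistic automata on infinite words are mostly qualitative, such as whether a target is reached almost surely [5, 6].

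This leaves the common generalization of the two classical problems:

> Given two finite-state probabilistic programs, do they have the same output distribution on every infinite input?

To our knowledge, its decidability was open even when the only output is a signal of termination.

In this paper, we prove that the problem is PSPACE-complete. We give stream programs a semantics by matrices of noncommutative power series (Section 3). We then reduce equivalence to a linear system in which the infinite part of the input appears only through a real projection matrix, and we solve that system uniformly in the projection (Section 4). The same procedure decides noninterference and equivalence under conditioning (Section 5). Examples show how it detects silent divergence, and that counterexamples can need exponentially long loops (Section 6).

## 2 Overview: Comparing Programs That Never Stop

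Consider a program that reads secret bits and publishes noise:

$$
C_p \;=\; \texttt{while true}\ \{\ \texttt{read}\ h;\ \text{with probability } (h=1\ ?\ \tfrac12 : p)\ \text{write a fair bit}\ \}.
$$

The program $C_{1/2}$ ignores its secret. Hence $C_p$ leaks nothing exactly when it is equivalent to $C_{1/2}$.

### 2.1 Finite Inputs

For every $p>0$ and every secret stream, $C_p$ writes an infinite sequence of independent fair bits. It is therefore secure. Yet if $p\ne\frac12$, the number of bits written after a finite input depends on that input. A test for equivalence on finite words rejects this secure program. Allowing a bounded delay does not help, because the two outputs drift arbitrarily far apart.

### 2.2 Typical Inputs

We could instead extend each finite input by a fixed tail $1^\omega$, or by a random tail. This test accepts $C_0$, which agrees with $C_{1/2}$ on all but countably many streams. However, $C_0$ is insecure, since on $0^\omega$ it writes nothing. Silent divergence makes the semantics discontinuous, so agreement on a dense set of inputs is not enough.

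### 2.3 All Inputs

We show that agreement on all *lassos* $vz^\omega$ is enough. There are still infinitely many loops $z$, and the output distribution on $z^\omega$ is a noncommutative series whose description grows with $z$.

Our main step removes this series from the problem. The stems $v$ impose linear equations on the behaviour that follows them. The true behaviour on $z^\omega$ satisfies these equations as soon as *some* solution of them has the right averages on the classes of locations where $z$ traps the program silently. These averages are described by a real matrix of fixed size.

## 3 Syntax and Semantics

### 3.1 Algebraic Preliminaries

Fix a finite nonempty input alphabet $\Sigma$ and a finite output alphabet $\Gamma$. We write $\varepsilon$ for the empty word and $\preceq$ for the prefix order.

Let $\mathbb S=\mathbb R\langle\!\langle\Gamma\rangle\!\rangle$ be the ring of series $f=\sum_{u\in\Gamma^*}f(u)\,u$, with product $(fg)(u)=\sum_{u=u_1u_2}f(u_1)g(u_2)$. For a matrix $M$ over $\mathbb S$, the real matrix $M(u)$ collects the coefficients of $u$, and $M(\varepsilon)$ is the *constant term*. Limits are taken coefficientwise. Multiplication is continuous, since each coefficient of a product is a finite sum. A square matrix with constant term $I$ is invertible, by the geometric series.

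A *representation* of $M$ of dimension $s$ consists of rational matrices $Y$, $F$ and $D_x\in\mathbb Q^{s\times s}$ for $x\in\Gamma$, such that

$$
M(x_1\cdots x_k)=Y D_{x_1}\cdots D_{x_k}F .
$$

Represented matrices can be added, stacked and multiplied by the standard block constructions, under which dimensions add.

### 3.2 Stream Programs

**Definition 3.1 (Stream Programs).** A *stream program* is a finite set of locations with an initial location. Each location $q$ carries one command:

- **read:** consume the next input letter $a$ and go to $\delta(q,a)$;
- **write $x$:** append $x\in\Gamma$ to the output and go to a fixed successor;
- **flip:** go to a successor drawn from a rational distribution. △

A halted program is a flip with a self-loop. To make termination observable, a program writes an end marker before it halts. Cycles need not read or write. Programs are given explicitly, with probabilities in binary.

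On input $w\in\Sigma^\omega$, a program $C$ produces a random output $\mathit{out}\in\Gamma^*\cup\Gamma^\omega$. Its distribution $[\![C]\!](w)$ is determined by the *prefix series* $\sum_u \Pr[u\preceq \mathit{out}]\,u$.

**Definition 3.2 (Equivalence).** $C\equiv C'$ if $[\![C]\!](w)=[\![C']\!](w)$ for all $w\in\Sigma^\omega$. △

### 3.3 Matrix Semantics

Fix $C$ and $C'$, with initial locations $q_0$ and $q_0'$, and take their disjoint union. Add a halted location $\bot$, and put $\delta(\bot,a)=\bot$. Let $K$ consist of $\bot$ and all read locations, and let $n=|K|$.

Start in any location $q$ and run until the program is at a read location, possibly at once. Let $t$ be that location, with $t=\bot$ if there is none. Let $o$ be the finite or infinite output of this phase. Define a row $\rho_q$ over $\mathbb S$, indexed by $K$, by

$$
\rho_q[r](u)=\Pr[t=r,\ o=u]\quad(r\ne\bot),\qquad
\rho_q[\bot](u)=\Pr[u\preceq o]-\Pr[t\ne\bot,\ o=u].
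$$

We use the following notation:

- $M_a$ is the $K\times K$ matrix whose row $q$ is $\rho_{\delta(q,a)}$, and $M_{a_1\cdots a_k}=M_{a_1}\cdots M_{a_k}$;
- $P_v=M_v(\varepsilon)$;
- $\xi=\rho_{q_0}-\rho_{q_0'}$;
- $b_w\in\mathbb S^K$ is the column whose entry $q$ is the prefix series produced from $q$ on input $w$;
- $\mathbf 1$ is the column with all entries equal to the constant $1$.

**Lemma 3.3 (Matrix Semantics).**

1. $b_{vw}=M_vb_w$. The programs agree on $w$ if and only if $\xi b_w=0$.
2. All coefficients of $M_v$ lie in $[0,1]$. If $v_k$ is the prefix of $w$ of length $k$, then $M_{v_k}\mathbf 1\to b_w$.
3. $P_v$ is stochastic and $\bot$ is absorbing. If $q=\bot$ or $P_v[q,\bot]=0$, then row $q$ of $M_v$ equals row $q$ of $P_v$.
4. Representations of $\xi$ and of each $M_a$ are computable in polynomial time.

Intuitively, $P_v$ follows the program for as long as it keeps reading silently. It sends all other probability mass to $\bot$.

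## 4 Deciding Equivalence

### 4.1 Lassos and Limit Projections

We first restrict the inputs that need to be considered.

**Lemma 4.1 (Lassos Suffice).** If $C$ and $C'$ agree on $vz^\omega$ for all $v\in\Sigma^*$ and $z\in\Sigma^+$, then $C\equiv C'$.

We treat the stem and the loop of a lasso separately.

**Definition 4.2 (Kernel and Limit Projection).** The *kernel* of the two programs, and the *limit projection* of $z\in\Sigma^+$, are

$$
\mathcal N=\{\,c\in\mathbb S^K \mid \xi M_vc=0\text{ for all }v\in\Sigma^*\,\},
\qquad
e_z=\lim_{k\to\infty}\frac1k\sum_{j<k}P_z^{\,j}. \qquad\triangle
$$

We use the following standard facts on finite Markov chains. The limit $e_z$ exists and is stochastic. It satisfies $e_z^2=e_zP_z=e_z$, and its columns at transient states of $P_z$ are zero.

**Theorem 4.3 (Characterization of Agreement on a Loop).** For every $z\in\Sigma^+$, the following are equivalent:

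1. $C$ and $C'$ agree on $vz^\omega$ for every $v\in\Sigma^*$.
2. Some $c\in\mathcal N$ satisfies $e_zc=\mathbf 1$.

The column $c$ need not be the behaviour on any input, and its coefficients may be negative. Applying $M_z$ repeatedly and averaging turns it into the true behaviour $b_{z^\omega}$ without leaving $\mathcal N$. Condition 2 does not mention what the programs write while they read $z$.

### 4.2 A Finite Presentation of the Kernel

The kernel is defined by infinitely many equations. We replace them by finitely many whose constant terms are independent.

**Theorem 4.4 (Presentation).** There are a set $V$ of words of length at most $n$ and a matrix $B$ over $\mathbb S$ such that $B(\varepsilon)$ has linearly independent rows and

$$
\mathcal N=\{c\mid \xi M_vc=0\text{ for all }v\in V\}=\{c\mid Bc=0\}.
$$

A representation $(Y,(D_x)_x,F)$ of $B$, of polynomial dimension $s$, is computable with polynomially many arithmetic operations and zero tests over $\mathbb Q$.

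The idea is that an equation without constant term splits into one equation for each possible first output letter. Splitting removes the output that two runs have in common.

### 4.3 From Solvability to Polynomial Identities

Condition 2 of Theorem 4.3 asks whether a linear system has a solution. We show that it suffices to try one candidate, which depends polynomially on $e_z$.

If $B$ has no rows, then $\mathcal N=\mathbb S^K$ and the programs are equivalent. Otherwise, fix a rational matrix $R$ with $B(\varepsilon)R=I$. For an $n\times n$ matrix of variables $X$ and a word $u=x_1\cdots x_k$, define

$$
J(X)=I-F(I-X)RY,\qquad
g_u(X)=Y\,J(X)D_{x_1}\cdots J(X)D_{x_k}\,F\mathbf 1 .
$$

Thus $g_u$ is a column of polynomials of degree at most $|u|$.

**Theorem 4.5 (Characterization of Equivalence).** $C\equiv C'$ if and only if $g_u(e_z)=0$ for all $z\in\Sigma^+$ and all $u\in\Gamma^*$ with $|u|<s$.

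### 4.4 Complexity

Once the number of recurrent classes of $P_z$ is fixed, $e_z$ is a rational function of $P_z$. Theorem 4.5 therefore becomes a family of polynomial identities on matrix products. If such an identity fails, it fails on a word of at most exponential length.

**Theorem 4.6 (Complexity of Equivalence).** Equivalence of stream programs is PSPACE-complete. Hardness holds for programs that write at most one symbol. Inequivalent programs differ on a lasso $vz^\omega$ with $|v|\le n$ and $|z|$ at most exponential in a polynomial of the size of the programs.

The hardness comes from silent divergence. Call a program *productive* if its output is almost surely infinite on every input.

**Corollary 4.7 (Productive Programs).** Equivalence of productive stream programs is decidable in polynomial time.

## 5 Expressivity

### 5.1 Termination Probabilities

A probabilistic automaton with a target state is a stream program that writes one symbol when it first reaches the target. Theorem 4.6 therefore decides whether two such automata have equal reachability probabilities on all infinite words. By complementation, it also decides equality of safety probabilities.

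The input stream can be read as an oblivious scheduler. The theorem then compares the termination probabilities of two nondeterministic probabilistic programs under every such scheduler.

### 5.2 Noninterference

Let $\Sigma=L\times H$, so that each input letter has a public and a secret part. A program is *noninterfering* if $[\![C]\!](w)$ depends only on the public projection of $w$. The observer sees the whole output, but not when its symbols were written.

**Theorem 5.1 (Noninterference).** Noninterference of stream programs is PSPACE-complete.

### 5.3 Conditioning

Extend programs with a **fail** location, which ends a run and represents a violated observation. The *posterior* on input $w$ is the output distribution conditioned on never failing. It is defined when that event has positive probability. A failure may discard output that was written arbitrarily long before.

**Theorem 5.2 (Conditioning).** It is PSPACE-complete to decide whether two programs have equal posteriors on every input on which both posteriors are defined.

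**Remark 5.3.** Two nearby problems are undecidable. Replacing equality of termination probabilities by an inequality captures the threshold problem for probabilistic automata [19]. Comparing only the probabilities of the event "the output is infinite" captures emptiness of probabilistic Büchi automata [2]: write a symbol at each visit to an accepting state, and compare with a silent program. △

## 6 Case Studies

### 6.1 A Leak Through Divergence

We compare $C_p$ with $C_{1/2}$ for $p\neq\frac12$. Let $q$ and $q'$ be their read locations. Let $y\in\mathbb S$ be the average of the two output letters. A step from $q$ that writes with probability $t$ has $M_a[q,q]=1-t+ty$ and $M_a[q,\bot]=t$, and likewise for $q'$. In the coordinates $(q,q',\bot)$,

$$
\xi=(1,-1,0),\qquad
\xi M_0-\tfrac{1+y}{2}\,\xi=(\tfrac12-p)\,(1-y,\ 0,\ -1).
$$

Every column annihilated by these two rows is fixed by $M_0$ and $M_1$. Hence

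$$
\mathcal N=\{\,c\mid c[q]=c[q'],\ (1-y)\,c[q]=c[\bot]\,\}.
$$

If $p>0$, then $\bot$ is the only recurrent state of every $P_z$. The condition $e_zc=\mathbf 1$ says that $c[\bot]=1$, and $c[q]=c[q']=(1-y)^{-1}$ completes a solution. So $C_p$ is secure.

If $p=0$ and $z=0$, then $q$ is also recurrent. The condition demands $c[q]=c[\bot]=1$, which no element of $\mathcal N$ satisfies. The kernel is the same in both cases, and only the limit projection reveals the leak.

### 6.2 A Leak That Needs a Long Loop

Let the input be a sequence of blocks, each holding an $\ell$-bit counter value and its carry bits. A formula in conjunctive normal form of size $O(\ell)$ says that consecutive blocks count upwards modulo $2^\ell$. Appendix B.5 gives a program of size polynomial in $\ell$ that checks random clauses and writes $x$ when it finds a violation.

This program agrees with "write $x$ and halt" on every stream with infinitely many violations. It is silent on a stream with none. On any lasso $vz^\omega$ that separates the two programs, the counter is eventually correct, so $2^\ell$ divides $|z|$.

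## 7 Related Work

**Equivalence on finite words.** The algorithms of Schützenberger [20] and Tzeng [21] underlie equivalence checking for the terminating behaviour of probabilistic programs [17]. Harju and Karhumäki [15] decided multiplicity equivalence of multitape automata. For a fixed number of tapes, Worrell [22] gave a randomized polynomial-time algorithm, and Arvind, Chatterjee and Mukhopadhyay [1] gave a deterministic one. We use the latter only in Corollary 4.7. Theorem 4.4 combines the usual saturation over input words with an effective form of Cohn's inverse weak algorithm for power series [7].

**Infinite words.** Culik and Pachl [8] and Gire [11] treat non-probabilistic transductions. Goy and Rot [12] decide infinite-trace equivalence for generative probabilistic systems, which have no input. Chadha, Sistla and Viswanathan [5] and Chatterjee and Henzinger [6] classify qualitative and threshold problems for probabilistic automata. Lemma 4.1 adapts the argument by repeated supports that is standard in this setting, and our lower bound is a variant of the known PSPACE-hardness of qualitative problems. Our contribution is the decision procedure.

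**Polynomial identities on matrix products.** Jecker, Mazowiecki and Purser [16] and Guttenberg, Lhote, Shirmohammadi and Worrell [14] decide determinizability of weighted automata in polynomial space by testing identities on matrix products. The last step of our algorithm follows the pattern of [14]: bound a witness by linear algebra, guess it letter by letter, and evaluate it by modular arithmetic.

**Probabilistic hyperproperties.** Probabilistic noninterference goes back to Gray [13], and our reduction to equivalence is a form of self-composition [3]. General hyperlogics for Markov decision processes are undecidable [9]. Gerlach et al. [10] give algorithms for relational properties under schedulers that see the state, whereas an input stream cannot react to the program's coin flips. Carelli and Finkbeiner [4] consider blind schedulers drawn from a Markov chain. The leak in Section 2.2 occurs on a set of inputs of uniform measure zero.

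## 8 Conclusion

Equivalence of finite-state probabilistic programs on infinite inputs is PSPACE-complete, with no assumption on output rates or divergence. The stems of the input determine a finitely presented module, and each loop interacts with that module through a real projection.

Our model has one input stream and one output stream. Several output channels can be encoded by tags if the order of writes across channels is observable. We leave open the case of several streams that advance independently.

## A Proofs of Section 3

### Proof of the Matrix Semantics, Lemma 3.3

**(1)** Suppose that a run from $q$, on reaching a read location $r$, continues with a process whose prefix series is $c[r]$. Put $c[\bot]=1$. The coefficient of $u$ in $\rho_qc$ is

$$
\sum_{r\ne\bot}\ \sum_{u=u_1u_2}\Pr[t=r,\ o=u_1]\;c[r](u_2)\;+\;\Pr[u\preceq o]-\Pr[t\ne\bot,\ o=u].
$$

Since $c[r](\varepsilon)=1$, the terms with $u_2=\varepsilon$ cancel the last term. What remains is the probability that $u$ is completed after the first phase, plus the probability that it is completed during that phase. So $\rho_qc$ is the prefix series of the whole run. Taking $c=b_w$ gives $b_{aw}=M_ab_w$ and the claim about $\xi$.

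**(2)** By the same computation and induction on $|v|$, the entry $(M_v\mathbf 1)[q]$ is the prefix series of the run from $q$ on $v$, cut just before its $(|v|+1)$-st read. Convergence follows from monotone convergence of the events $u\preceq\mathit{out}$. All coefficients of $\rho_q$, and hence of $M_v$, are nonnegative. They are bounded by coefficients of $M_v\mathbf 1$, which are probabilities.

**(3)** We have $P_v\mathbf 1=(M_v\mathbf 1)(\varepsilon)=\mathbf 1$. Row $\bot$ of $M_v$ is the unit vector at $\bot$. For $q,r\ne\bot$, the entry $P_v[q,r]$ is the probability of consuming $v$ and arriving at $r$ without output. If $P_v[q,\bot]=0$, these probabilities sum to one, so $(M_v\mathbf 1)[q]=1$. By nonnegativity, every non-constant coefficient in row $q$ vanishes.

**(4)** Let $h(q,q')$ be the probability that $q'$ is the first non-flip location visited from $q$, counting $q$ itself. These numbers are computable by solving a linear system. Let $G_x[q,q'']$ be the sum of $h(q,q')$ over all $q'$ that write $x$ and go to $q''$. Put $H[q,r]=h(q,r)$ for read locations $r$, and $H[q,\bot]=1-\sum_{r\ne\bot}H[q,r]$. Then $\rho_q(x_1\cdots x_k)$ is row $q$ of $G_{x_1}\cdots G_{x_k}H$. ∎

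## B Proofs of Section 4

### B.1 Proof That Lassos Suffice, Lemma 4.1

Fix $w=a_1a_2\cdots$ and a nonempty word $u\in\Gamma^*$. Observe the programs at their read locations, and record the output for as long as it is a proper prefix of $u$. This gives a finite probabilistic automaton over $\Sigma$, with one initial distribution for each program and two absorbing states. It enters *win* when $u$ has been written. It enters *lose* when the output deviates from $u$, or when the program never reads again and does not complete $u$. The probability of reaching *win* is $\Pr[u\preceq\mathit{out}]$.

Let $N$ be the number of states and $\theta$ the least positive transition probability. Fix $\eta>0$, and start the automaton with the sum of the two initial distributions. On $w$, the mass that enters *win* after step $k$ tends to zero. Choose $k$ such that it is less than $\eta\,\theta^{2^N}$.

Let $S_0$ be the set of states other than *win* that have mass at least $\eta$ at step $k$. Let $S_i$ be the set of states reachable from $S_0$ on $a_{k+1}\cdots a_{k+i}$. None of $S_0,\dots,S_{2^N}$ contains *win*, since a path to it would carry mass at least $\eta\,\theta^{2^N}$. Two of these sets coincide, say $S_i=S_j$ with $i<j$. On the lasso

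$$
w'=a_1\cdots a_{k+i}\,(a_{k+i+1}\cdots a_{k+j})^\omega ,
$$

no mass that is in $S_0$ at step $k$ ever reaches *win*.

Thus, on both $w$ and $w'$, at most $N\eta$ enters *win* after step $k$. The two inputs share their first $k$ letters, so for each program $\Pr[u\preceq\mathit{out}]$ changes by at most $N\eta$ between them. The programs agree on $w'$, and therefore differ by at most $2N\eta$ on $w$. Now let $\eta\to0$. ∎

### B.2 Proof of the Characterization of Agreement on a Loop, Theorem 4.3

Fix $z$ and write $e=e_z$. We first lift $e$ to a matrix of series.

**Lemma B.1.** There is a matrix $E$ over $\mathbb S$ such that

$$
E(\varepsilon)=e,\qquad E\mathbf 1=b_{z^\omega},\qquad E\mathcal N\subseteq\mathcal N,\qquad eE=e,\qquad Ee=E .
$$

*Proof.* The averages $A_k=\frac1k\sum_{j<k}M_z^{\,j}$ have countably many coefficients, all in $[0,1]$. Let $E$ be the limit of a convergent subsequence.

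The first equation holds by the definition of $e$, and the second by Lemma 3.3(2). If $c\in\mathcal N$, then $\xi M_vA_kc=0$ for all $v$ and $k$. By continuity, $Ec\in\mathcal N$.

Since $\bot$ is absorbing, a recurrent state $q$ of $P_z$ is either $\bot$ or satisfies $P_z[q,\bot]=0$. By Lemma 3.3(3), the rows of $M_z$ and $P_z$ at recurrent states coincide. The columns of $e$ at all other states are zero. Hence

$$
eM_z=eP_z=e. \tag{1}
$$

This gives $eA_k=e$, and so $eE=e$.

Finally, $A_kM_z-A_k=(M_z^k-I)/k\to0$, so $EM_z=E$. We show $E(u)\,e=E(u)$ by induction on $|u|$. Comparing coefficients gives

$$
E(u)=E(u)P_z+\sum_{u=u_1u_2,\ u_2\ne\varepsilon}E(u_1)\,M_z(u_2).
$$

In each summand, $E(u_1)=E(u_1)\,e$ by induction, and $e\,M_z(u_2)=0$ by (1). So $E(u)=E(u)P_z$. Averaging over the powers of $P_z$ gives $E(u)=E(u)\,e$. ∎

We now prove the theorem. By Lemma 3.3(1), condition 1 says that $b_{z^\omega}\in\mathcal N$. If this holds, then $c=b_{z^\omega}$ satisfies

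$$
ec=eE\mathbf 1=e\mathbf 1=\mathbf 1 .
$$

Conversely, if $c\in\mathcal N$ and $ec=\mathbf 1$, then

$$
b_{z^\omega}=E\mathbf 1=Eec=Ec\in\mathcal N. \qquad ∎
$$

### B.3 Proof of the Presentation, Theorem 4.4

For a row $\beta$ of series and a letter $x\in\Gamma$, define $\partial_x\beta$ by $(\partial_x\beta)(u)=\beta(xu)$. Then $\beta=\beta(\varepsilon)+\sum_x x\,\partial_x\beta$.

Call a $\mathbb Q$-vector space $\mathcal W$ of rows with rational coefficients *closed* if $\beta\in\mathcal W$ and $\beta(\varepsilon)=0$ imply $\partial_x\beta\in\mathcal W$ for all $x$. Its *rank* is the dimension of $\{\beta(\varepsilon)\mid\beta\in\mathcal W\}$, which is at most $n$. For a set of rows $\mathcal F$, put

$$
\mathcal F^\perp=\{c\in\mathbb S^K\mid \beta c=0\text{ for all }\beta\in\mathcal F\}.
$$

We need two facts.

**(a)** *If $\mathcal W$ is the least closed space containing $\mathcal F$, then $\mathcal W^\perp=\mathcal F^\perp$.*

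If $\beta(\varepsilon)=0$, then $\beta c=\sum_x x\,(\partial_x\beta)c$, and the summands have disjoint supports. So the rational rows that annihilate a given $c$ form a closed space.

**(b)** *Let $\mathcal W$ be closed. Let $B$ consist of rows of $\mathcal W$ whose constant terms form a basis of the constant terms of $\mathcal W$. Then $\mathcal W^\perp=\{c\mid Bc=0\}$.*

For $\beta\in\mathcal W$, choose a rational row $\lambda$ such that $\beta-\lambda B$ has no constant term. Then $\beta=\lambda B+\sum_xx\,\beta_x$ with all $\beta_x\in\mathcal W$. If $Bc=0$, it follows that $\beta c=\sum_xx\,(\beta_xc)$. By induction on $k$, all series $\beta c$ with $\beta\in\mathcal W$ vanish on words shorter than $k$. The other inclusion is immediate.

**Saturation.** For a finite set of words $V$, let $\mathcal W_V$ be the least closed space containing $\{\xi M_v\mid v\in V\}$. Start with $V=\{\varepsilon\}$. As long as adding some word $va$, with $v\in V$ and $a\in\Sigma$, increases the rank of $\mathcal W_V$, add it. There are at most $n$ additions, so all words in $V$ have length at most $n$.

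At the end, the spaces $\mathcal W_V\subseteq\mathcal W_{V\cup\{va\}}$ have equal rank for all $v\in V$ and $a\in\Sigma$. One matrix $B$ therefore serves for both in (b), and they have the same annihilator. By (a), $c\in\mathcal W_V^\perp$ implies $M_ac\in\mathcal W_V^\perp$. Since $\varepsilon\in V$, we obtain $\mathcal W_V^\perp\subseteq\mathcal N$. The reverse inclusion follows from (a). This proves both descriptions of $\mathcal N$.

**Computation.** By Lemma 3.3(4), the rows $\xi M_v$ for $v\in V$ have a joint representation $(D_x)_x,F$ of polynomial dimension $s$, with initial vectors $y_v$. For $y\in\mathbb Q^s$, let $\beta_y$ be the row represented with initial vector $y$. Then $\beta_y(\varepsilon)=yF$ and $\partial_x\beta_y=\beta_{yD_x}$.

Start with $U=\operatorname{span}\{y_v\mid v\in V\}$ and iterate

$$
U\;\leftarrow\;U+\sum_{x\in\Gamma}\{y\in U\mid yF=0\}\,D_x .
$$

The iteration stabilizes within $s$ rounds. Throughout, $\{\beta_y\mid y\in U\}\subseteq\mathcal W_V$. At the end this space is closed, so it equals $\mathcal W_V$. Its rank is $\dim UF$. We obtain $Y$ by choosing rows from $U$ such that the rows of $YF$ form a basis of $UF$. Gaussian elimination performs all these steps with polynomially many arithmetic operations and zero tests. ∎

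### B.4 Proof of the Characterization of Equivalence, Theorem 4.5

Write $B=B_0+B_+$, where $B_0=B(\varepsilon)$. Since $B_+$ has no constant term, each real matrix $X$ determines a unique column $c_X$ with

$$
c_X=\mathbf 1-(I-X)RB_+c_X . \tag{2}
$$

**Lemma B.2.** Let $e=e_z$. Some $c\in\mathcal N$ satisfies $ec=\mathbf 1$ if and only if $Bc_e=0$.

*Proof.* Since $e(I-e)=0$, equation (2) gives $ec_e=\mathbf 1$. This proves the "if" direction.

For the converse, let $c\in\mathcal N$ satisfy $ec=\mathbf 1$, and take $E$ from Lemma B.1. The matrix $BR$ has constant term $I$, so $R'=R(BR)^{-1}$ exists and $BR'=I$. The columns of $I-R'B$ lie in $\mathcal N$, which $E$ preserves. Hence $BE(I-R'B)=0$, that is,

$$
BE=\widehat EB,\qquad\text{where }\widehat E=BER'.
$$

The constant term of $\widehat E$ is $\hat e=B_0eR$. Taking constant terms gives $B_0e=\hat eB_0$, and therefore $\hat e^2=B_0e^2R=\hat e$.

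Put $d=Bc_e$. We have $Ec_e=Eec_e=E\mathbf 1=Eec=Ec\in\mathcal N$, so

$$
\widehat Ed=BEc_e=0. \tag{3}
$$

On the other hand, (2) and $B_0\mathbf 1=B_0e\mathbf 1=\hat eB_0\mathbf 1$ give

$$
d=B_0c_e+B_+c_e=B_0\mathbf 1-(I-\hat e)B_+c_e+B_+c_e=\hat e\,(B_0\mathbf 1+B_+c_e).
$$

Hence $\hat ed=d$.

Suppose that $d\ne0$, and let $u$ be a shortest word with $d(u)\ne0$. The coefficient of $u$ in $\widehat Ed$ is then $\hat e\,d(u)=d(u)\neq0$. This contradicts (3). ∎

It remains to compute $Bc_X$. Put $D=\sum_xx\,D_x$, so that $B=Y(I-D)^{-1}F$. Let $f=(I-D)^{-1}Fc_X$. Then

$$
Bc_X=Yf,\qquad B_+c_X=YDf,\qquad f=Fc_X+Df .
$$

Substituting (2) gives $f=F\mathbf 1+J(X)Df$. Thus $f(\varepsilon)=F\mathbf 1$ and $f(xu)=J(X)D_xf(u)$. The coefficient of $u$ in $Bc_X$ is therefore $g_u(X)$.

For fixed $X$, the subspaces $\operatorname{span}\{f(u)\mid |u|<k\}$ of $\mathbb R^s$ grow strictly with $k$ until they stabilize. So $Bc_X=0$ if and only if $g_u(X)=0$ for all $|u|<s$. The theorem now follows from Lemma 4.1, Theorem 4.3 and Lemma B.2. ∎

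### B.5 Proof of the Complexity of Equivalence, Theorem 4.6

**A rational formula for the projection.** For an $n\times n$ matrix $P$, write

$$
\det(tI+I-P)=\sum_j\Delta_j(P)\,t^j,\qquad
\operatorname{adj}(tI+I-P)=\sum_j\Lambda_j(P)\,t^j .
$$

The entries of $\Delta_j$ and $\Lambda_j$ are integer polynomials in the entries of $P$, of degree at most $n$.

Let $m(z)$ be the number of recurrent classes of $P_z$. It depends only on the support of $P_z$. The eigenvalue $1$ of $P_z$ is semisimple with multiplicity $m=m(z)$, and $t(tI+I-P_z)^{-1}\to e_z$ as $t\to0$. Hence

$$
\Delta_m(P_z)\ne0\qquad\text{and}\qquad e_z=\Lambda_{m-1}(P_z)/\Delta_m(P_z).
$$

For $1\le m\le n$ and $|u|<s$, define

$$
T_{m,u}(P)=\Delta_m(P)^{|u|}\;g_u\big(\Lambda_{m-1}(P)/\Delta_m(P)\big).
$$

Since $J$ is affine, this is a column of polynomials of degree at most $ns$. By Theorem 4.5, the programs are inequivalent if and only if there are $m$, $u$ and $z\in\Sigma^+$ with

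$$
m(z)=m\qquad\text{and}\qquad T_{m,u}(P_z)\ne0. \tag{4}
$$

**Short witnesses.** Define a vector $\Phi(z)$, indexed by pairs of a Boolean $n\times n$ matrix $S$ and a monomial $\mu$ of degree at most $ns$ in $n^2$ variables. Its entry is $\mu(P_z)$ if $P_z$ has support $S$, and $0$ otherwise. Its dimension is at most $N=2^{n^2}(ns+1)^{n^2}$.

The matrix $P_{za}=P_zP_a$ is linear in $P_z$, and supports of nonnegative matrices compose. So, for each $a$, the vector $\Phi(za)$ is a linear function of $\Phi(z)$. It follows that the vectors $\Phi(z)$ with $1\le|z|\le N$ span all $\Phi(z)$ with $z\in\Sigma^+$.

The function that equals $T_{m,u}(P_z)$ when $m(z)=m$, and $0$ otherwise, is linear in $\Phi(z)$. Hence, if (4) has a solution, it has one with $|z|\le N$. For this $z$, Lemma B.2 and Theorem 4.3 give $b_{z^\omega}\notin\mathcal N$. By Theorem 4.4, the programs then differ on $vz^\omega$ for some $v\in V$. This proves the bound on lassos.

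**Polynomial space.** We store each number computed in Theorem 4.4, and each entry of $R$, as a quotient of two integers given by a shared division-free arithmetic circuit of polynomial size. These integers have at most exponentially many bits. A nonzero integer of that size is nonzero modulo some prime with polynomially many bits. Trying all such moduli performs each zero test in polynomial space.

To certify (4), guess $m$, $u$ and a prime with polynomially many bits. Check that the prime divides no stored denominator of $Y$, $R$, $F$, $D_x$ or $P_a$. Guess $z$ letter by letter, keeping only the support of $P_z$ and its residue modulo the prime. Accept if $m(z)=m$ and the residue of $T_{m,u}(P_z)$ is nonzero. The required determinants can be evaluated in polynomial space.

Acceptance implies (4). Conversely, for a witness with $|z|\le N$, a nonzero entry of $T_{m,u}(P_z)$ has at most exponentially many bits, as does the product of the stored denominators. So a suitable prime exists. By Savitch's theorem, equivalence is in PSPACE.

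**Hardness.** The following periodic satisfiability problem is PSPACE-complete [18]. Given a formula $\varphi$ in conjunctive normal form over two blocks of $\ell$ variables, decide whether there is an infinite sequence $\sigma_0,\sigma_1,\dots\in\{0,1\}^\ell$ with $\varphi(\sigma_i,\sigma_{i+1})$ for all $i$. We may assume that $\varphi$ has $k\ge1$ clauses, none of them a tautology.

Let $C_\varphi$ read bits and repeat the following. With probability $\frac12$, it skips one block. Otherwise it chooses a clause uniformly, reads two blocks, and evaluates the clause on them. If the clause is false, it writes $x$ and halts. This program has polynomial size.

If a satisfying sequence exists, then $C_\varphi$ is silent on it. Otherwise every input has infinitely many violating pairs $(\sigma_i,\sigma_{i+1})$. For each such pair with $i\ge1$, a run that has not halted begins an iteration at block $i-1$ or block $i$. From there it halts by the end of block $i+1$ with probability at least $1/(4k)$. Applying this to infinitely many well-separated pairs shows that $C_\varphi$ writes $x$ almost surely.

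So $C_\varphi$ is equivalent to "write $x$ and halt" if and only if no satisfying sequence exists. ∎

### B.6 Proof for Productive Programs, Corollary 4.7

Delete all locations of $C$ and $C'$ that no input reaches with positive probability. Suppose that a read location $q$ is recurrent for some $P_z$. Then, by Lemma 3.3(3), the run from $q$ on $z^\omega$ is almost surely silent. Some input $vz^\omega$ therefore gives a finite output with positive probability, contradicting productivity.

Hence $\bot$ is the only recurrent state, and $e_z$ does not depend on $z$. Fix $a\in\Sigma$. By Lemma 4.1 and Theorem 4.3, the programs are equivalent if and only if $\xi M_vb_{a^\omega}=0$ for all $v$.

Replacing each read by its $a$-successor gives a representation of $b_{a^\omega}$, as in Lemma 3.3(4). So the function $(v,u)\mapsto(\xi M_vb_{a^\omega})(u)$ is computed by a two-tape $\mathbb Q$-weighted automaton that can be constructed in polynomial time. Equivalence of such automata with a fixed number of tapes is decidable in polynomial time [1]. ∎

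## C Proofs of Section 5

### C.1 Proof for Noninterference, Theorem 5.1

Over the alphabet $L\times H\times H$, let $C_1$ simulate $C$ on the first and second components, and let $C_2$ simulate $C$ on the first and third. Then $C$ is noninterfering if and only if $C_1\equiv C_2$.

For hardness, take $C_\varphi$ from Appendix B.5 and declare its whole input secret. On an input that repeats a violating pair forever, it writes $x$ almost surely. It is therefore noninterfering if and only if $\varphi$ has no satisfying sequence. ∎

### C.2 Proof for Conditioning, Theorem 5.2

Hardness follows from Theorem 4.6. For membership, put

$$
\mu^C_w(u)=\Pr[\,u\preceq\mathit{out}\text{ and }C\text{ never fails}\,].
$$

The posteriors agree wherever both are defined if and only if, for all $w$ and $u$,

$$
\mu_w^C(u)\,\mu_w^{C'}(\varepsilon)=\mu_w^{C'}(u)\,\mu_w^{C}(\varepsilon). \tag{5}
$$

**Removing normalization.** Call a location *idle* if it cannot reach a read or fail location. Almost every run that stops reading without failing reaches an idle location. Insert a dummy read after each step from an idle location. This preserves $\mu$, and now almost every run either fails or reads infinitely often.

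Let $C\otimes C'$ simulate $C$. Whenever $C$ reads a letter, it also advances an independent, silent copy of $C'$ to its next read and feeds it that letter. It fails if either component fails. Then $\mu_w^{C\otimes C'}(u)$ is the left side of (5), and $\mu_w^{C'\otimes C}(u)$ is the right side. It remains to decide whether $\mu^A=\mu^{A'}$ for two given programs $A$ and $A'$.

**Removing failure.** Let $!$ be a new output letter. Define two stream programs $A^0$ and $A^1$ that simulate $A$. Both become *muted* with probability $\frac12$ at the start and, if not yet muted, after each write. Before muting, they treat failure as halting. On muting, $A^0$ writes $!$ and halts. In contrast, $A^1$ continues with all writes suppressed, and it writes $!$ and halts if $A$ fails.

For $u\in\Gamma^*$, both programs produce the prefix $u$ with probability $2^{-|u|}\Pr_A[u\preceq\mathit{out}]$. They produce $u\,!$ with probabilities

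$$
2^{-|u|-1}\Pr\nolimits_A[u\preceq\mathit{out}]
\qquad\text{and}\qquad
2^{-|u|-1}\Pr\nolimits_A[u\preceq\mathit{out}\text{ and }A\text{ fails}],
$$

respectively. Their prefix series on $w$ therefore differ by $\sum_{u\in\Gamma^*}2^{-|u|-1}\mu^A_w(u)\;(u\,!)$.

Consequently, $\mu^A=\mu^{A'}$ if and only if the fair mixture of $A^0$ and $A'^1$ is equivalent to the fair mixture of $A^1$ and $A'^0$. All constructions take polynomial time, so Theorem 4.6 applies. ∎
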